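\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\title{A max-flow min-cut theorem for network error correction with
unequal link capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the zero-error multicast capacity, under an
omniscient adversary who controls $z$ links, of every network whose
links come in opposite pairs of equal capacity. The topology and the
capacities of the pairs are arbitrary. If every cut has more than $2z$
forward links, the capacity is the min-cut that remains after the worst
$z$ links are deleted; otherwise it is zero. Thus, whenever
communication is possible, adversarial errors cost no more than
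erasures, and no randomness or shared secret is needed. When opposite
links have unrelated capacities, the same formula holds for $z=1$,
however slow the reverse links are, and can fail for every $z\ge2$. It
holds again for all $z$ if the adversary is causal and a vanishing error
probability is allowed.
\end{abstract}

\section{Introduction}

With network coding, a source can multicast at the rate of the minimum
cut~\cite{ACLY}. Link failures change little: if up to $z$ links may be
erased, the best rate is the smallest min-cut left by deleting $z$
links~\cite{KM}. We call this number the \emph{erasure bound} and denote
it by $R_z$. An adversary who rewrites the contents of $z$ links is more
harmful, because the receivers do not know which links to disregard and
because coding spreads the false symbols. Yeung and Cai~\cite{YC} showed
that an acyclic network of unit-capacity links with min-cut $C$ then has
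capacity $C-2z$, whereas its erasure bound is $C-z$.

Kim, Ho, Effros and Avestimehr~\cite{KHEA} asked for the capacity when
the link capacities are unequal. In their model, which we adopt, the
adversary holds a fixed but unknown set of at most $z$ directed links,
and decoding must always succeed. They found that linear codes are
insufficient, that relays may have to detect errors, and that links
pointing backwards across a cut can raise the capacity. They determined
the capacity of the two-node network with feedback and of certain
four-node and zig-zag networks. Later work added further
families~\cite{YHH} and treated adversaries who seize nodes~\cite{KTT}
or are confined to a subset of the links~\cite{BKR,HKKR}. It also showed
that cut-set bounds are not tight in general~\cite{KTT} and that, when
some links cannot be attacked, the problem is as hard as
multiple-unicast network coding~\cite{HHLK}. The closest result for
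general topologies is due to Tian, Jaggi, Bakshi and Kosut~\cite{TJBK}.
They attain the erasure bound with vanishing error probability, assuming
that the source shares a secret key with every node. To our knowledge,
no formula for the zero-error capacity was known that allows both an
arbitrary topology and arbitrary link capacities.

Here we give such a formula for \emph{two-way} networks, whose links
come in opposite pairs, as they do in most wired networks. Let $\kappa$
be the least number of forward links in a cut between the source and a
sink. Our main result is that, if opposite links have equal capacity,
then for every $z$ and any number of sinks the capacity is
\begin{equation}\label{eq:main}
C_z=\begin{cases}R_z&\text{if }\kappa\ge 2z+1,\\
0&\text{if }\kappa\le 2z.\end{cases}
\end{equation}
Nothing is assumed about the connectivity of the relays. We also
determine when the condition on the reverse capacities can be dropped.
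For $z=1$, formula~\eqref{eq:main} holds in every two-way network, so
arbitrarily slow feedback is enough. For each $z\ge2$ there is a two-way
network in which it fails.

Two issues have to be overcome. The first is to \emph{detect} errors at
rate $R_z$. The bottleneck of the network may consist of many small
links and leave almost no room for redundancy, while elsewhere the
adversary holds links that are each as large as the whole message. The
second is to \emph{locate} the errors, so that the adversary cannot
raise alarms forever. The guess-and-forward strategy of~\cite{KHEA}
locates errors in particular topologies, and dispute
control~\cite{BH,LV} does so when all nodes can communicate reliably. In
a general network, however, the relays may have degree far below $z$.
The adversary can then give them false instructions, and can surround a
region and invent faults inside it. The source may never be able to name
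a single adversarial link.

Section~\ref{sec:upper} recalls the converse for~\eqref{eq:main} and
gives the counterexample for $z\ge2$. Section~\ref{sec:strategies}
develops the coding strategies. We give two ways of detecting errors.
The first limits the load on each link, as in multiroute
flows~\cite{Kish}, and lets a random linear code~\cite{Ho} carry an echo
of any harmful error back to the source. The second builds on the
polytope codes of Kosut, Tong and Tse~\cite{KTT}, in the inner-product
form of Fan, Kosut and Wagner~\cite{FKW}; we add a polynomial structure
that makes such codes detect an attack on one link in any topology. We
then introduce a strategy called ``audit-and-quarantine,'' which turns
detection into correction. As in almost-everywhere
agreement~\cite{DPPU}, it gives up some honest nodes. In
Section~\ref{sec:networks} we show that this costs no rate and derive
the capacity theorems. We also prove~\eqref{eq:main} for all two-way
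networks under a causal adversary, a variant mentioned at the end
of~\cite{KHEA}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}

A network is a finite directed multigraph $\cG=(\cV,\mathcal E)$,
possibly with cycles. It has a source $s$ and a nonempty set
$T\subseteq\cV\setminus\{s\}$ of sinks, each of which demands the
message. The source and the sinks are the \emph{terminals}. Each link
$l$ has a positive integer capacity $r(l)$; rational capacities reduce
to this case by scaling. For a function $f$ and a set $F$ we write
$f(F)=\sum_{l\in F}f(l)$. Logarithms are binary, $x^+=\max\{x,0\}$, and
$z\ge1$.

In each time slot, link $l$ carries a word of $r(l)$ bits. A \emph{code}
specifies this word as a function of the words that the tail of $l$
received in earlier slots and, if the tail is $s$, of the message. After
$n$ slots each sink outputs an estimate of the message. The rate is
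$1/n$ times the logarithm of the number of messages.

A \emph{transcript} of a node is a slot-by-slot list of words received
and sent that is consistent with the node's encoding rules. A transcript
of $s$ also includes the message. An \emph{execution} is any choice of
one transcript for each node. It has an \emph{error} on link $l$ in a
given slot if the word sent on $l$ differs from the word received. An
adversary who holds a set $A$ of links can produce exactly those
executions whose errors all lie on $A$.

\begin{definition}
A code is $z$-error correcting if every sink decodes correctly in every
execution with errors on at most $z$ links. The capacity $C_z$ is the
supremum of the rates of such codes.
\end{definition}

If $S\subset\cV$ contains $s$ and omits some sink, the set $cut(S)$ of
links from $S$ to $\cV\setminus S$ is a \emph{cut}. We let $\kappa$ be
the least number of links in a cut, and put
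\[
R_z=\min\{r(Q\setminus F):\ Q\text{ is a cut},\ F\subseteq Q,\ |F|\le z\}.
\]

\begin{definition}
A network is \emph{two-way} if its links are partitioned into pairs that
join the same two nodes in opposite directions. Such a pair is an
\emph{edge}. The network is \emph{symmetric} if, in addition, the two
links of each edge $e$ have the same capacity, denoted $r(e)$.
\end{definition}

As in~\cite{KHEA}, the budget $z$ counts links, so corrupting both
directions of an edge uses two units of it.

Short control messages are sent as in~\cite{Dolev}. To \emph{flood} a
word from $u$ to $v$ is to send a separate copy of it along every simple
path from $u$ to $v$, on a fixed store-and-forward schedule. This takes
a number of slots proportional to the length of the word, with a
constant that depends on the network. A copy whose path has no errors
arrives intact. In a two-way network with $\kappa\ge2z+1$, Menger's
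theorem gives $2z+1$ edge-disjoint paths between $s$ and each sink.
Taking a majority over these paths, the source and a sink can exchange
flooded words reliably.

\section{Upper bounds}\label{sec:upper}

The converse for~\eqref{eq:main} is standard; see~\cite[Lemma~2]{KHEA}
and~\cite{TJBK}. We include the proof because our networks have cycles.

\begin{lemma}\label{lem:upper}
In every network $C_z\le R_z$. If $\kappa\le2z$, then $C_z=0$.
\end{lemma}

\begin{proof}
Let $Q=cut(S)$ and $F\subseteq Q$ with $|F|\le z$. If the adversary
makes $F$ deliver zeros, everything that happens outside $S$ is
determined by the words on $Q\setminus F$. So at most
$2^{n\,r(Q\setminus F)}$ messages can be decoded.

Now suppose that $Q$ is the disjoint union of $F_1$ and $F_2$, each of
size at most $z$. Run one copy of the nodes outside $S$ and two copies
of $S$ that hold different messages. Both copies hear the words sent
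into $S$, and the links of $F_i$ deliver the words sent by copy $i$.
Together with copy 1, the nodes outside $S$ form an execution with
errors only on $F_2$. Together with copy 2, they form one with errors
only on $F_1$. A sink outside $S$ cannot be right in both.
\end{proof}

The next bound shows that, for $z\ge2$, the mere presence of reverse
links does not make Lemma~\ref{lem:upper} tight. Let $m\ge2z+1$, and
call a set of $m$ parallel links of capacity $m$ a \emph{pipe}. The
network of Fig.~\ref{fig:gap} has the following forward links:
\begin{itemize}
\item one pipe for each of $s\to p_1$, $s\to p_2$, $s\to p_3$,
$p_1\to a$, $a\to b$, $b\to t$ and $p_1\to c$, and two pipes $c\to t$;
\item a \emph{bundle} of $z$ parallel links of capacity $m^2$ for each
of $p_2\to c$ and $p_3\to c$;
\item one link of capacity $m^2$ for each of $p_2\to a$ and $p_3\to b$.
\end{itemize}
Each of these $9m+2z+2$ links is paired with a reverse link of capacity
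1. The only sink is $t$.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,
 v/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[v] (s) at (0,0) {$s$};
\node[v] (p1) at (2,1.5) {$p_1$};
\node[v] (p2) at (2,0) {$p_2$};
\node[v] (p3) at (2,-1.5) {$p_3$};
\node[v] (a) at (4.5,1.5) {$a$};
\node[v] (b) at (7,1.5) {$b$};
\node[v] (c) at (6,-1.5) {$c$};
\node[v] (t) at (9,0) {$t$};
\foreach \x/\y in {s/p1,s/p2,s/p3,p1/a,a/b,b/t,p1/c}
  \draw[->,line width=1.5pt] (\x)--(\y);
\draw[->,line width=1.5pt] (c) to[bend left=12] (t);
\draw[->,line width=1.5pt] (c) to[bend right=12] (t);
\draw[->] (p2)--(c) node[pos=0.2,below] {$z$};
\draw[->] (p3)--(c) node[pos=0.5,below] {$z$};
\draw[->,dashed] (p2)--(a);
\draw[->,dashed] (p3)--(b);
\end{tikzpicture}
\caption{A two-way network whose capacity is below the erasure bound
for $z\ge2$. Heavy arrows are pipes, thin arrows are bundles, and dashed
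arrows are single links. The reverse links are not drawn.}
\label{fig:gap}
\end{figure}

\begin{lemma}\label{lem:gap}
For $z\ge2$, this network has $\kappa\ge2z+1$ and $R_z\ge3m^2-zm$, but
\[C_z\le\tfrac83m^2+9m+2z+2.\]
In particular, $C_z<R_z$ for large $m$.
\end{lemma}

\begin{proof}
The route $s\,p_1\,a\,b\,t$ shows that $\kappa\ge m$. Delete $z$ links.
If each bundle keeps a link, the routes $s\,p_1\,a\,b\,t$,
$s\,p_2\,c\,t$ and $s\,p_3\,c\,t$ carry at least $3m^2-zm$. Otherwise
the deleted links form the bundle leaving some $p_i$. Then $p_i$ uses
its single link, $p_1$ sends through $c$, and the flow is $3m^2$.

Consider a $z$-error correcting code of length $n$. Keep only those
messages whose error-free executions put the most common sequence of
words on the reverse links. This lowers the rate by at most $9m+2z+2$.
Let $M$ be uniform on the remaining messages. In its error-free
execution, let $X_i$, $U$, $Y$ and $Z$ be the sequences of words on
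$s\to p_i$, $a\to b$, $b\to t$ and $c\to t$. What a relay sends is now a
function of what it receives on forward links. In particular, $U$ is a
function of $(X_1,X_2)$ and $Y$ is a function of $(U,X_3)$. Measure
entropy in units of $nm^2$ bits, so that $H(X_i),H(U),H(Y)\le1$ and
$H(Z)\le2$. We must show that $h=H(M)\le8/3$.

Assign one of the remaining messages to each node, and give the node its
error-free transcript for that message. If the resulting execution has
errors on at most $z$ links, then $s$ and $t$ must have been assigned
the same message. We use this observation three times.

Step 1) Let $\mu$ and $\mu'$ agree on $(X_1,U,X_3)$. Assign $\mu'$ to
$c$ and $t$, and $\mu$ to all other nodes. Errors occur only on the
bundle $p_2\to c$, so $\mu=\mu'$. Hence $H(X_1,U)\ge h-1$.

Step 2) If $\mu$ and $\mu'$ agree on $(X_1,X_2,Y)$, the same assignment
has errors only on the bundle $p_3\to c$, so $\mu=\mu'$. Hence
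$H(Y|X_1,U)\ge H(Y|X_1,X_2)\ge h-2$. Together with Step~1, this gives
\[
I(U;X_1,Y)\le3-H(X_1,U,Y)\le6-2h.
\]

Step 3) We use a conditionally independent copy, as in~\cite{ZY}. Draw
$U'$ from the conditional law of $U$ given $(X_1,Y)$, independently of
$M$ given $(X_1,Y)$. We claim that $(U',Z)$ determines $M$. Suppose that
$(\mu,u)$ and $(\mu',u)$ are possible values of $(M,U')$ and that
$Z(\mu)=Z(\mu')$. There are messages $\mu_1,\mu_2$ with
\[
X_1(\mu_1)=X_1(\mu),\qquad U(\mu_1)=u=U(\mu_2),\qquad Y(\mu_2)=Y(\mu').
\]
Assign $\mu_1$ to $a$, $\mu_2$ to $b$, $\mu'$ to $t$, and $\mu$ to all
other nodes. Errors occur only on the two single links, so $\mu=\mu'$.
Therefore
\[
h\le I(M;U')+H(Z)\le I(X_1,Y;U)+2\le8-2h.\qedhere
\]
\end{proof}

\section{Coding strategies}\label{sec:strategies}

We first construct codes with which the source can tell whether a
transmission is to be trusted. We then show how to use such codes for
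error correction.

\begin{definition}
A code is \emph{checked against} a set $A$ of links if every sink
decodes correctly in every execution that has errors only on $A$ and in
which the source receives the same words as in the error-free execution
for its message.
\end{definition}

Independent repetitions of a checked code again form a checked code.

Both constructions split the links into parallel \emph{channels}, each
of which carries one symbol per \emph{step}. Put $\nu=|\cV|$. A
\emph{timed path} traverses a simple path at one channel per step. If
two nodes are joined by $\rho$ channel-disjoint paths then, by varying
the starting step, we find in any $w$ consecutive steps at least
$\rho(w-\nu)$ timed paths between them that are \emph{disjoint}: no two
use the same channel in the same step.

\subsection{Error detection by echo}

The idea is to use the links lightly enough that the adversary controls
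fewer symbols than can flow from a sink back to the source. An error
that reaches a sink then produces an echo that the adversary cannot
cancel.

\begin{lemma}\label{lem:echo}
Let $R$ be a positive integer, and let each link have a rational load
$f(l)\in[0,r(l)]$. Suppose that, for every set $S$ that contains $s$ and
omits a sink, the links leaving $S$ have total load at least $R$, and so
do the links entering $S$. Then there are codes of rate arbitrarily
close to $R$ that are checked against every $A$ with $f(A)<R$.
\end{lemma}

\begin{proof}
Let $g$ be a common denominator of the loads and $q$ a large power of 2.
Let a step last $g\log q$ slots, and give link $l$ a total of $gf(l)$
channels with symbols in $\mathbb F_q$. Let $c$ be the number of
channels and put $\rho=gR$. A set $A$ with $f(A)<R$ has at most $\rho-1$
channels. By Menger's theorem there are $\rho$ channel-disjoint paths
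from $s$ to each sink, and $\rho$ from each sink to $s$.

Put $w=c+\rho\nu+1$. The code has $L$ steps, where $L$ is large, and the
message lies in $\mathbb F_q^k$ with $k=\rho(L-w-\nu)-1$. The rate
$k/(gL)$ tends to $R$ as $L\to\infty$. In each step, each channel
carries a linear combination of the entries of the \emph{state} of its
tail. The state of the source is the message. The state of a sink
consists of all symbols it has received. The state of any other node
consists of the symbols it received in the previous step. All
coefficients are drawn independently and uniformly from $\mathbb F_q$.

Fix the states at some time and the error symbols to be added
afterwards. Call a later use of a channel a \emph{cancellation} if the
state of the tail is nonzero and the symbol received is zero. When the
coefficients are exposed in time order, each use is a cancellation with
conditional probability at most $1/q$. So the probability of $N$ or more
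cancellations is at most $2^{cL}q^{-N}$. If a timed path from or to $s$
starts at a nonzero state and delivers zero at its end, then its first
use that delivers zero is a cancellation.

Step 1) Decoding. Suppose that there are no errors, the message is
nonzero, and some sink receives only zeros in the first $L-w$ steps.
Then there are at least $\rho(L-w-\nu)=k+1$ cancellations. The
probability that this happens for some message is $O(1/q)$. If it does
not happen, each sink can decode from the first $L-w$ steps, and we let
it do so.

Step 2) Checking. By linearity we may take the message to be zero.
Suppose that errors on $A$ make a sink receive a nonzero symbol within
the first $L-w$ steps, while $s$ receives only zeros. Let $\tau$ be the
first step in which any sink does so, and let $t$ be such a sink. All
states after step $\tau$ are determined by the $c$ symbols received in
that step. At most $(\rho-1)w$ error symbols are added in the next $w$
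steps, and the state of $t$ stays nonzero throughout them. Each of
$\rho(w-\nu)$ disjoint timed paths from $t$ to $s$ therefore contains a
cancellation. Take a union bound over $A$, $\tau$, $t$ and the values of
these $c+(\rho-1)w$ symbols. The probability of the event is at most a
factor independent of $q$ times
\[
q^{\,c+(\rho-1)w-\rho(w-\nu)}=1/q.
\]
For large $q$, some choice of coefficients avoids both events.
\end{proof}

For example, in a symmetric network take
$f(l)=\min\{r(l),R_z/(z+1)\}$. A cut with at least $z+1$ truncated links
has load at least $R_z$. So does a cut with at most $z$ truncated links,
by the definition of $R_z$. Thus, if $R_z>0$, errors on any $z$ links
can be detected at rates approaching $R_z$.

\subsection{Error detection by inner products}

The echo needs fast reverse links. Against one adversarial link, a
vanishing amount of feedback is enough. As in~\cite{KTT,FKW}, we compute
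over the integers and compare inner products. The new ingredient is that
symbols are polynomials and that the $j$th link multiplies by $x-j$. In
the expansion around $x=j$ this link acts as a delay, which lets us
verify its contents one order at a time.

\begin{lemma}\label{lem:gram}
Suppose that $R_1>0$, that every node has a path to $s$, and that every
sink has two link-disjoint paths to $s$. Then there are codes of rate
arbitrarily close to $R_1$ that are checked against every single link.
\end{lemma}

\begin{proof}
Step 1) The code. Number the links $l_1,l_2,\dots$ and split each link
$l$ into $r(l)$ channels. A symbol is a polynomial in $x$ whose
coefficients are vectors in $\mathbb Z^N$. There are $L$ steps, and the
message $\mu$ is a list of $k=R_1(L-\nu)$ symbols. In each step, each
channel of $l_j$ carries $(x-j)$ times an integer combination of the
message symbols, if its tail is $s$, or of the symbols its tail has
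received, otherwise. Without errors, sink $t$ receives $y^*=M_t(x)\mu$,
where $M_t$ is a matrix over $\mathbb Z[x]$ with $k$ columns.

We choose the combinations so that $M_t(j)$ has rank $k$ for every sink
$t$ and link $l_j$. This is possible by the argument of~\cite{KM}.
Indeed, there are $k$ disjoint timed paths from $s$ to $t$ that avoid
$l_j$. At $x=j$ the factors on their links are nonzero, so suitable
rational coefficients route the message symbols along them. Hence some
$k\times k$ minor of $M_t(j)$ is a nonzero polynomial in the
coefficients. The product of these minors over all $t$ and $j$ is
nonzero at some integer point. In particular, $y^*$ determines $\mu$,
and the sinks decode accordingly.

After the $L$ steps, each node floods to $s$ its \emph{Gram matrix},
which lists the inner products of all pairs of coefficient vectors of
the symbols it has received.

Step 2) The rate. Let $n$ be large and $N=n^2$. Message symbols have
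degree less than $n$ and entries in $\{1,\dots,n\}$, so each holds
$n^3\log n$ bits. Call a symbol \emph{valid for step $i$} if its degree
is less than $n+i$ and its entries are at most $\gamma^in$ in absolute
value. For a suitable $\gamma$ independent of $n$, a node that has
received only valid symbols sends only valid symbols. Give each channel
use enough bits to describe a valid symbol, and read any word that does
not describe one as zero. Then the arithmetic is exact even under
attack, and a step lasts $(1+o(1))n^3\log n$ slots. A Gram matrix has
only $O(n^2\log n)$ bits. The rate tends to $k/L$ as $n\to\infty$, and
$k/L\to R_1$ as $L\to\infty$.

Step 3) Checking. Suppose that errors occur only on $l_j$ and that $s$
receives what it expects. Let $v$ be the head of $l_j$, and fix a sink
$t$. A simple path from $v$ to $s$ cannot use $l_j$, and some path from
$t$ to $s$ avoids $l_j$. So $v$ and $t$ have the same Gram matrices as
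in the error-free execution.

Let $a$ and $y$ be the lists of symbols received on $l_j$ and at $t$,
and let $a^*$ and $y^*$ be their error-free values. Regarding $a$ as an
input to the rest of the network, we have $y=P\mu+Ka$ and
$y^*=P\mu+Ka^*$ for fixed matrices $P,K$ over $\mathbb Z[x]$. Put $b=Ka$
and $b^*=Ka^*$. Then
\begin{equation}\label{eq:delay}
y-y^*=b-b^*,\qquad b^*=(x-j)K'\mu
\end{equation}
for some matrix $K'$ over $\mathbb Z[x]$. Write $y[i]$ for the
coefficient of $(x-j)^i$ in $y$, and similarly for the other lists. Each
component of $y[i]$ is a fixed linear combination of coefficient vectors
received by $t$. Each component of $b[i]$ is a fixed linear combination
of coefficient vectors received by $v$. So the inner products among the
former, and those among the latter, have their error-free values.

Suppose that $y\ne y^*$, and let $h$ be least with $y[h]\ne y^*[h]$. Let
$\Lambda\subseteq\mathbb R^N$ be spanned by the components of $\mu[i]$
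for $i<h$. Now $y^*[i]$ equals $M_t(j)\mu[i]$ plus terms in
$\mu[0],\dots,\mu[i-1]$, and $M_t(j)$ has a left inverse. Hence
$\Lambda$ is also spanned by the components of $y^*[i]=y[i]$ for $i<h$.
Let $\eta$ be a nonzero component of $y[h]-y^*[h]$. The inner products
at $t$ show that $\eta\perp\Lambda$. By~\eqref{eq:delay}, the
corresponding component $\beta$ of $b^*[h]$ lies in $\Lambda$, and that
of $b[h]$ is $\beta+\eta$. The inner products at $v$ give
\[
\|\beta\|^2=\|\beta+\eta\|^2=\|\beta\|^2+\|\eta\|^2,
\]
a contradiction. Thus $y=y^*$ and $t$ decodes correctly.
\end{proof}

\subsection{Quarantine}

For the rest of this section, $\cG$ is two-way and $\kappa\ge2z+1$. A
\emph{suspect set} is a set $B$ of at most $z$ edges. It is not enough
to stop using the edges of $B$, since relays near them may be unable to
learn that they should do so. We therefore also give up a set of nodes.

For $W\subseteq\cV\setminus\{s\}$, call an edge \emph{dead} if it lies
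in $B$ or has an end in $W$, and \emph{live} otherwise. For $v\notin W$,
let $d(v)$ be the number of dead edges at $v$. Choose $W$ to minimize
$d(\cV\setminus W)$ and, subject to this, to be as large as possible.
Let $H_B$ be the network formed by the nodes $V_B=\cV\setminus W$ and
the live edges. For $S\subseteq V_B$, let $\delta(S)$ be the set of live
edges with exactly one end in $S$. We call $S$ \emph{separating} if it
contains some but not all of the terminals. For a set $A$ of links, let
$X_A$ be the set of nodes of $H_B$ that become disconnected from $s$
when all edges containing a link of $A$ are deleted from $H_B$.

\begin{lemma}\label{lem:quar}
For every suspect set $B$, the following hold.
\begin{enumerate}
\item[(a)] $d(V_B)\le2|B|$, and $V_B$ contains all terminals.
\item[(b)] $|\delta(Y)|>d(Y)$ for every nonempty
$Y\subseteq V_B\setminus\{s\}$.
\item[(c)] If $|A|\le z$, then $X_A$ contains no terminal.
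\item[(d)] Every cut of $H_B$ has capacity at least $R_z$.
\item[(e)] Let $\cG$ be symmetric, $S$ separating and
$F\subseteq\delta(S)$. If $r(\delta(S)\setminus F)<R_z$, then
$|F|+d(S)\ge z+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The choice $W=\emptyset$ gives the value $2|B|$. At most
$d(V_B)\le2z$ edges join $W$ to $V_B$, so $W$ contains no sink.

(b) Adding $Y$ to $W$ changes the minimized quantity by
$|\delta(Y)|-d(Y)$. By the choice of $W$, this change is positive.

(c) We have $|\delta(X_A)|\le z$, so $d(X_A)\le z$ by (b). Thus at most
$2z$ edges of $\cG$ leave $X_A$, and $s\notin X_A$.

(d) Let $S\subset V_B$ contain $s$ and omit a sink. Besides the live
links leaving $S$, the cut $cut(S)$ of $\cG$ has at most $d(S)$ links,
and the cut $cut(S\cup W)$ has at most $d(V_B\setminus S)$. By (a), one
of these two numbers is at most $z$.

(e) Either $S$ or $\cV\setminus S$ defines a cut of $\cG$. It consists
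of one link from each edge of $\delta(S)$ and at most $d(S)$ other
links. Deleting at most $|F|+d(S)$ of its links leaves capacity below
$R_z$.
\end{proof}

To \emph{announce} $B$, the source floods its name to all nodes. A node
$v\ne s$ \emph{adopts} a suspect set $B'$ if $v\in V_{B'}$ and every
copy that reached $v$ along a path inside $H_{B'}$ reads $B'$. The
source adopts $B$.

\begin{lemma}\label{lem:announce}
A node adopts at most one set. If no error occurs on $H_B$ while $B$ is
announced, then every node of $H_B$ adopts $B$.
\end{lemma}

\begin{proof}
The second statement is immediate. For the first, let
$v\in V_{B_1}\cap V_{B_2}$. It suffices to find a path from $s$ to $v$
that lies in both $H_{B_1}$ and $H_{B_2}$, since the copy on that path
reads only one name. Let $Y$ be the set of nodes reachable from $v$ by
edges that are live for both sets. Write $\delta_i,d_i$ for the
quantities belonging to $B_i$. Every edge of $\delta_1(Y)$ is dead for
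$B_2$, and every edge of $\delta_2(Y)$ is dead for $B_1$. If
$s\notin Y$, Lemma~\ref{lem:quar}(b) gives the contradiction
\[
|\delta_1(Y)|\le d_2(Y)<|\delta_2(Y)|\le d_1(Y)<|\delta_1(Y)|.\qedhere
\]
\end{proof}

\subsection{Audit-and-quarantine}

In this strategy the source transmits over $H_B$ with a checked code.
After a failed check it collects the nodes' records of the failure, and
replaces $B$ by a smallest set of edges that explains what it has seen.
If every edge of $B$ really contained an adversarial link, at most
$z-|B|$ adversarial links would remain in $H_B$. This need not be so,
because an adversary who surrounds a region can invent faults inside it.
The next definition states what can be guaranteed.

\begin{definition}
A set $A$ of at most $z$ links is \emph{admissible} for $B$ if the
number of its links that lie in $H_B$ satisfies
\begin{equation}\label{eq:adm}
|A\cap H_B|\le z-|B|+d(X_A).
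\end{equation}
\end{definition}

\begin{theorem}\label{thm:reduction}
Let $\cG$ be two-way with $\kappa\ge2z+1$. Suppose that, for every
suspect set $B$ and every $\epsilon>0$, the network $H_B$ has a code of
rate at least $R-\epsilon$ that is checked against $A\cap H_B$ for all
$A$ admissible for $B$. Then $C_z\ge R$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and one such code for each $B$. By repeating and
padding them, we may assume that they all have the same length $n_0$,
which is as large as we like, and carry blocks of the same number
$k_0\ge(R-2\epsilon)n_0$ of bits. Let $A$ be the set held by the
adversary.

Step 1) Rounds. In a \emph{round}, the source holds a suspect set $B$
and one block. First it announces $B$. Next, each node floods to $s$ an
acknowledgment that names the set it adopted, or is blank. Finally, each
node that adopted a set plays its part in the code for that set. Unused
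links carry zeros. Nodes other than $s$ use no information from outside
the round. The round \emph{passes} if all copies of acknowledgments that
travel inside $H_B$ name $B$ and if, during the code, $s$ receives on
the links of $H_B$ what it would receive without errors. By
Lemma~\ref{lem:announce}, a round with no error on $H_B$ passes.

We claim that if $A$ is admissible for $B$ and the round passes, then
every sink decodes the block correctly. Let $U$ be the set of nodes that
have a directed path to $s$ inside $H_B$ avoiding $A$. All nodes of $U$
adopted $B$. The set $U$ contains $V_B\setminus X_A$, and hence all
sinks by Lemma~\ref{lem:quar}(c). Every link of $H_B$ that enters $U$
belongs to $A$. Keep the transcripts of the nodes of $U$, and let the
other nodes of $H_B$ run the code for $B$ on the words sent to them.
This is an execution of that code with errors only on $A$, in which the
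source receives what it expects. The claim follows.

Step 2) Epochs. The transmission consists of $K$ \emph{epochs}. An epoch
consists of $N$ rounds with the same $B$, one \emph{query}, and $z+1$
consecutive \emph{reports}. In the query, the source floods to all nodes
the index of the first round of the epoch that failed, or 0 if none did.
In a report, each node other than $s$ floods to $s$ its transcript of
all earlier queries and reports, together with the index and its
transcript of every round named in any copy of any query it has
received. Reports are padded to prescribed lengths. For fixed $K$ and
$n_0$, all queries and reports together take $O(\log N)$ slots.

A slot is \emph{audited} at time $\tau$ if it precedes $\tau$ and
belongs to a query, to a report, or to a round that the source has named
in a query before $\tau$. A set of edges \emph{explains} time $\tau$ if
there is an execution up to $\tau$ in which the source has its actual
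transcript and all errors in audited slots lie on these edges. Errors in
other slots are unrestricted. The source can determine which sets
explain $\tau$. Let $b(\tau)$ be the least size of such a set. The
function $b$ is nondecreasing, and $b(\tau)\le z$ because the edges
containing the links of $A$ explain every time. So in each epoch there
is a report during which $b$ does not change. For the next epoch, the
source takes $B$ to be a smallest set that explains the end of such a
report. In the first epoch $B=\emptyset$.

Step 3) The set $A$ is admissible for every chosen $B$. This is clear in
the first epoch. Otherwise, let the report used to choose $B$ start at
$\tau$ and end at $\tau'$, so that $|B|=b(\tau')=b(\tau)$. Let $\Xi$ be
an execution that shows that $B$ explains $\tau'$, and let $\Xi^*$ be
the actual execution.

A node $v\in V_B\setminus X_A$ is joined to $s$ by a path of live edges
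that contain no link of $A$. In both executions this path is error-free,
in both directions, in all audited slots. In both, therefore, $v$
receives a true copy of every query, and a true copy of its report
reaches $s$. The source has the same transcript in both. Hence the
transcripts of $v$ in $\Xi$ and $\Xi^*$ agree on all slots audited at
time $\tau$.

Form a third execution up to $\tau$ by taking the transcripts of the
nodes in $V_B$ from $\Xi$, and those of the nodes in $W$ from $\Xi^*$.
Consider its errors in audited slots. A live edge has none, since both
its ends follow $\Xi$ and it is not in $B$. Both ends of a dead edge
with no end in $X_A$ agree with $\Xi^*$ in audited slots, so such an
edge has an error only if it contains a link of $A$. At most $d(X_A)$
dead edges remain. Thus time $\tau$ is explained by a set of at most
$|A|-|A\cap H_B|+d(X_A)$ edges. This number is at least $b(\tau)=|B|$,
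which proves~\eqref{eq:adm}.

Step 4) Few epochs fail. Suppose that some round fails under $B$. The
first failed round of that epoch is audited from the query onwards. If
$B$ explained a later time, this round would have no error on $H_B$ in
the explaining execution, and would pass. But whether a round passes
depends only on the transcript of the source. So $B$ is never chosen
again. If $J$ is the number of suspect sets, at most $J$ epochs contain
a failed round.

The sinks learn each query reliably by majority. If it is 0, they accept
the $N$ blocks of the epoch, which are correct by Steps 1 and 3.
Otherwise they discard these blocks and the source sends them again. A
message of $(K-J)N$ blocks is therefore always delivered; any spare
epochs carry dummy blocks. A round lasts $n_0+O(1)$ slots, where the
constant depends only on $\cG$ and $z$. Choosing $n_0$ and $K$ large,
and then $N$ large, we obtain rate at least $R-3\epsilon$.
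\end{proof}

\section{The capacity of two-way networks}\label{sec:networks}

We now apply these strategies in three settings: symmetric networks with
any $z$, arbitrary two-way networks with $z=1$, and arbitrary two-way
networks with a causal adversary.

\subsection{Symmetric networks}

To combine Lemma~\ref{lem:echo} with Theorem~\ref{thm:reduction}, we
need suitable loads on $H_B$. The natural choice is to truncate the
capacities at $R_z/(z+1-|B|)$. This can fail, because an admissible set
may have more than $z-|B|$ links in $H_B$. However, such a set has to
surround dead edges. The next lemma shows that the load can be steered
away from all such sets at once.

\begin{lemma}\label{lem:load}
Let $\cG$ be symmetric with $\kappa\ge2z+1$, and let $B$ be a suspect
set. There are rational loads $f(e)\in[0,r(e)]$ on the live edges, each
applied to both links of the edge, such that
\begin{align}
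f(\delta(S))&\ge R_z&&\text{for every separating }S\subset V_B,
\label{eq:cuts}\\
f(A\cap H_B)&\le\frac{z}{z+1}\,R_z&&\text{for every $A$ admissible for }B.
\label{eq:light}
\end{align}
The sum in~\eqref{eq:cuts} is over edges, and that in~\eqref{eq:light}
is over links.
\end{lemma}

\begin{proof}
The proof is deferred to the appendix.
\end{proof}

\begin{theorem}\label{thm:main}
For every symmetric network, every set of sinks and every $z\ge1$,
\[
C_z=\begin{cases}R_z&\text{if }\kappa\ge 2z+1,\\
0&\text{if }\kappa\le 2z.\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, it remains to achieve $R_z$ when
$\kappa\ge2z+1$. In that case $R_z$ is a positive integer. For each $B$,
the loads of Lemma~\ref{lem:load} satisfy the hypothesis of
Lemma~\ref{lem:echo} on $H_B$ with $R=R_z$, and every admissible set has
load less than $R_z$. Theorem~\ref{thm:reduction} gives $C_z\ge R_z$.
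\end{proof}

\subsection{One adversarial link}

\begin{theorem}\label{thm:one}
For every two-way network and every set of sinks, $C_1=R_1$ if
$\kappa\ge3$, and $C_1=0$ otherwise.
\end{theorem}

\begin{proof}
Let $\kappa\ge3$. We verify the hypothesis of
Theorem~\ref{thm:reduction} with $R=R_1$.

Case 1) $B=\emptyset$. Then $H_B$ is the connected component of $s$, and
each of its cuts is a cut of $\cG$. Lemma~\ref{lem:gram} supplies the
codes.

Case 2) $|B|=1$. If $|A|\le1$, then $|\delta(X_A)|\le1$, so $d(X_A)=0$
by Lemma~\ref{lem:quar}(b). By~\eqref{eq:adm}, an admissible set has no
link in $H_B$. Any code that works without errors is therefore enough.
By Lemma~\ref{lem:quar}(d) and the multicast theorem~\cite{ACLY}, or
Step~1 in the proof of Lemma~\ref{lem:echo}, there are such codes of
rate arbitrarily close to $R_1$.
\end{proof}

The reverse links in Theorem~\ref{thm:one} may be arbitrarily slow
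compared with the forward links. By Lemma~\ref{lem:gap}, the theorem
does not extend to any $z\ge2$.

\subsection{Causal adversaries}

Now let the source toss private coins during the transmission. A
\emph{causal} adversary knows the code, the message, and all words sent
up to and including the current slot, but not future coin tosses. A rate
is achievable if the error probability, maximized over messages and
adversaries, can be made arbitrarily small. Errors can then be detected
by a random hash, as in~\cite{Jaggi,NL,TJBK}. Quarantine removes the
need for the relays to share secrets with the source.

\begin{theorem}\label{thm:causal}
Against a causal adversary, every two-way network has capacity $R_z$ if
$\kappa\ge2z+1$, and $0$ otherwise. This remains true if the adversary
holds both links of $z$ edges.
\end{theorem}

\begin{proof}
The counting argument of Lemma~\ref{lem:upper} applies for each outcome
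of the coins, so at rates above $R_z$ the error probability stays away
from zero. If $\kappa\le2z$, the adversary simulates the second copy of
$S$ with its own coins and forces error probability at least $1/2$.

Let $\kappa\ge2z+1$, list the $J$ suspect sets in any order, and start
with the first. In each of $K$ epochs, the source announces the current
$B$ and sends a block of $n$ bits over $H_B$ with an ordinary multicast
code. By Lemma~\ref{lem:quar}(d), its rate can be arbitrarily close to
$R_z$. Regard the bits as the coefficients of a polynomial over a field
with between $n^2$ and $2n^2$ elements. After the code has ended, the
source draws a uniform field element, and floods it together with the
value of the polynomial there. Each sink tells the source whether its
estimate has the same value, and the source tells the sinks whether they
all agreed. These words have $O(\log n)$ bits and are exchanged
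reliably, because the majority is taken over edge-disjoint paths. If all
sinks agreed, the block is accepted. Otherwise the source moves to the
next suspect set and repeats the block.

A wrong block is accepted in a given epoch with probability at most
$1/n$. Once $B$ is the set of edges on which the adversary holds a link,
no further epoch fails, by Lemma~\ref{lem:announce}. So at least $K-J$
blocks are accepted. Choose $K$ large and then let $n\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that network error correction with unequal link capacities
obeys a max-flow min-cut theorem in every symmetric network: the
capacity is either zero or the erasure bound. For one adversarial link,
or for a causal adversary, reverse links of any positive capacity are
enough. For two or more adversarial links and zero error, they are not.

Several questions remain. Our results do not determine the capacity of
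acyclic networks, and we do not know how much reverse capacity is needed
to reach the erasure bound when $z\ge2$. We also do not know whether the
zero-error capacity of a symmetric network is still $R_z$ when the
adversary holds both links of $z$ edges. Finally, although the overhead
of our codes vanishes with the block length, it grows very quickly with
the size of the network. It would be useful to find efficient versions
of the announcements and audits.

\appendix

\emph{Proof of Lemma~\ref{lem:load}:} Write $R=R_z$ and
$\theta=z/(z+1)$. All sums over edges are over live edges, and all sums
over nodes are over $V_B$. The constraints on $f$ form a rational linear
system. Suppose that it has no solution. By Farkas' lemma, after
clearing denominators, there are separating sets $S_1,\dots,S_p$ and
admissible sets $A_1,\dots,A_q$, with repetitions allowed, such that
\begin{equation}\label{eq:farkas}
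\sum_e r(e)\,\bigl(y(e)-\ell(e)\bigr)^+<(p-\theta q)R.
\end{equation}
Here $y(e)$ is the number of indices $i$ with $e\in\delta(S_i)$, and
$\ell(e)$ is the sum over $j$ of the number of links of $e$ in $A_j$. We
will move the sets $S_i$ away from the regions surrounded by the $A_j$,
and obtain a contradiction with Lemma~\ref{lem:quar}(e).

Step 1) Uncrossing. Two sets $S,S'$ divide $V_B$ into four corners, and
they \emph{cross} if all four are nonempty. If $S$ and $S'$ are
separating, then some two opposite corners both contain terminals, so
both of these corners are separating. Replace a crossing pair in the
list by two such corners. This increases no $y(e)$. It strictly
decreases $\sum_i|S_i|\,|V_B\setminus S_i|$, since no pair of nodes is
separated more often than before, and pairs taken from the other two
corners are no longer separated. We may therefore assume that no two of
the $S_i$ cross.

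Step 2) Deficient sets. For each edge $e$, choose $\min\{y(e),\ell(e)\}$
of the indices $i$ with $e\in\delta(S_i)$, and put $e$ into a set $F_i$
for each of them. The left side of~\eqref{eq:farkas} then equals
$\sum_i r(\delta(S_i)\setminus F_i)$. So the number $N$ of indices with
\begin{equation}\label{eq:deficient}
r(\delta(S_i)\setminus F_i)<R
\end{equation}
satisfies $N>\theta q$. Discard the other indices. List each remaining
pair $(S_i,F_i)$ twice and each $A_j$ twice, which doubles $N$, $q$ and
$\ell$. Now $N=2\rho$ is even, $N>\theta q$, and each edge $e$ lies in
at most $\ell(e)$ of the sets $F_i$.

Let $\varphi(v)$ be the number of indices $j$ with $v\in X_{A_j}$. By
Lemma~\ref{lem:quar}(c), $\varphi$ vanishes on the terminals. Every edge
of $\delta(X_{A_j})$ contains a link of $A_j$, so
\begin{equation}\label{eq:lip}
|\varphi(u)-\varphi(v)|\le\ell(e)\qquad\text{for every live edge }e=uv.
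\end{equation}
Summing~\eqref{eq:adm} over $j$ gives
\begin{equation}\label{eq:mass}
\sum_e\ell(e)\le q(z-|B|)+\sum_v d(v)\varphi(v).
\end{equation}

Step 3) Moving the sets. We use the tree representation of a cross-free
family, due to Edmonds and Giles~\cite[Sec.~13.4]{Schrijver}. There is a
tree with branches labeled $1,\dots,N$, and a map $\pi$ from $V_B$ to
its vertices, such that deleting branch $i$ splits $V_B$ into $S_i$ and
$V_B\setminus S_i$. Repeated sets correspond to subdivided branches.
Root the tree at a middle vertex of a longest path. Since the tree has
$2\rho$ branches, every vertex is within distance $\rho$ of the root.
Let $P(v)$ be the set of labels on the path from the root to $\pi(v)$.
Replacing some of the $S_i$ by their complements in $V_B$, we may assume
that $S_i=\{v:i\in P(v)\}$.

Let $P'(v)$ be the initial part of this path of length
$\min\{|P(v)|,(\rho-\varphi(v))^+\}$, and put
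\[S_i'=\{v:i\in P'(v)\}.\]
For a terminal, $P'(v)=P(v)$, so each $S_i'$ is separating. A live edge
$e=uv$ lies in $\delta(S_i')$ exactly when
$i\in P'(u)\triangle P'(v)$. Call $e$ \emph{old} if
$P'(u)\triangle P'(v)\subseteq P(u)\triangle P(v)$, and \emph{new}
otherwise. Let $F_i'$ consist of the edges of $\delta(S_i')$ that are
new or lie in $F_i$. Then
$\delta(S_i')\setminus F_i'\subseteq\delta(S_i)\setminus F_i$.
By~\eqref{eq:deficient} and Lemma~\ref{lem:quar}(e),
\begin{equation}\label{eq:each}
|F_i'|+d(S_i')\ge z+1\qquad(1\le i\le N).
\end{equation}

Step 4) Counting. Let $n(e)$ be the number of indices $i$ with
$e\in F_i'$, and put $\psi=(\varphi-\rho)^+$. We claim that every live
edge $e=uv$ satisfies
\begin{equation}\label{eq:edge}
n(e)+|\psi(u)-\psi(v)|\le\ell(e).
\end{equation}
Assume that $\varphi(u)\le\varphi(v)$.

Case 1) $\varphi(v)>\rho$. Then $P'(v)$ is empty, so
$n(e)\le(\rho-\varphi(u))^+$. Moreover,
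\[
(\rho-\varphi(u))^++\psi(v)-\psi(u)=\varphi(v)-\varphi(u),
\]
and~\eqref{eq:lip} applies.

Case 2) $\varphi(v)\le\rho$ and $e$ is old. Then $\psi(u)=\psi(v)=0$,
and $n(e)\le\ell(e)$ by Step~2.

Case 3) $\varphi(v)\le\rho$ and $e$ is new. Again $\psi(u)=\psi(v)=0$.
Some label in $P(u)\cap P(v)$ lies in exactly one of $P'(u)$ and
$P'(v)$. It has the same depth on both paths, so it lies in $P'(u)$ and
not in $P'(v)$. Hence $P'(v)$ has length exactly $\rho-\varphi(v)$ and
is an initial part of $P'(u)$, whose length is at most
$\rho-\varphi(u)$. So $n(e)\le\varphi(v)-\varphi(u)\le\ell(e)$.

This proves~\eqref{eq:edge}. Next, apply Lemma~\ref{lem:quar}(b) to the
nonempty sets $\{v:\psi(v)\ge h\}$ for $h=1,2,\dots$, and add the
results:
\begin{equation}\label{eq:levels}
\sum_{e=uv}|\psi(u)-\psi(v)|\ge\sum_v d(v)\psi(v).
\end{equation}
Sum~\eqref{eq:each} over $i$, and use~\eqref{eq:edge},
\eqref{eq:levels}, \eqref{eq:mass} and Lemma~\ref{lem:quar}(a):
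\begin{align*}
N(z+1)&\le\sum_e n(e)+\sum_v d(v)\,|P'(v)|\\
&\le\sum_e\ell(e)+\sum_v d(v)\bigl[(\rho-\varphi(v))^+-\psi(v)\bigr]\\
&=\sum_e\ell(e)-\sum_v d(v)\varphi(v)+\rho\,d(V_B)\\
&\le q(z-|B|)+N|B|.
\end{align*}
Hence
\[
N\le\frac{z-|B|}{z+1-|B|}\,q\le\theta q,
\]
which contradicts Step~2. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ACLY}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information
flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.

\bibitem{KM}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,''
\emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{YC}
R.~W. Yeung and N.~Cai, ``Network error correction,'' Parts I and II,
\emph{Commun. Inf. Syst.}, vol.~6, no.~1, 2006.

\bibitem{KHEA}
S.~Kim, T.~Ho, M.~Effros, and A.~S. Avestimehr, ``Network error
correction with unequal link capacities,'' \emph{IEEE Trans. Inf.
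Theory}, vol.~57, no.~2, 2011. arXiv:1011.3870.

\bibitem{YHH}
Y.~Yang, T.~Ho, and W.~Huang, ``Network error correction with limited
feedback capacity,'' arXiv:1312.3823, 2013.

\bibitem{KTT}
O.~Kosut, L.~Tong, and D.~Tse, ``Polytope codes against adversaries in
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.
arXiv:1112.3307.

\bibitem{BKR}
A.~Beemer, A.~B. K{\i}l{\i}\c{c}, and A.~Ravagnani, ``Network
decoding,'' arXiv:2205.14655, 2022.

\bibitem{HKKR}
C.~Hojny, A.~B. K{\i}l{\i}\c{c}, S.~Kurz, and A.~Ravagnani, ``Capacity
of non-separable networks with restricted adversaries,''
arXiv:2603.08246, 2026.

\bibitem{HHLK}
W.~Huang, T.~Ho, M.~Langberg, and J.~Kliewer, ``Single-source/sink
network error correction is as hard as multiple-unicast,''
arXiv:1410.1905, 2014.

\bibitem{TJBK}
P.~Tian, S.~Jaggi, M.~Bakshi, and O.~Kosut, ``Arbitrarily varying
networks: Capacity-achieving computationally efficient codes,''
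arXiv:1605.01834, 2016.

\bibitem{BH}
Z.~Beerliov\'a-Trub\'{\i}niov\'a and M.~Hirt, ``Efficient multi-party
computation with dispute control,'' in \emph{Proc. Theory of
Cryptography Conference}, 2006.

\bibitem{LV}
G.~Liang and N.~Vaidya, ``Byzantine broadcast in point-to-point networks
using local linear coding,'' arXiv:1106.1845, 2011.

\bibitem{Kish}
W.~Kishimoto, ``A method for obtaining the maximum multiroute flows in a
network,'' \emph{Networks}, vol.~27, 1996.

\bibitem{Ho}
T.~Ho, M.~M\'edard, R.~Koetter, D.~R. Karger, M.~Effros, J.~Shi, and
B.~Leong, ``A random linear network coding approach to multicast,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, 2006.

\bibitem{FKW}
X.~Fan, O.~Kosut, and A.~B. Wagner, ``Variable packet-error coding,''
arXiv:1608.01408, 2016.

\bibitem{DPPU}
C.~Dwork, D.~Peleg, N.~Pippenger, and E.~Upfal, ``Fault tolerance in
networks of bounded degree,'' \emph{SIAM J. Comput.}, vol.~17, no.~5,
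1988.

\bibitem{Dolev}
D.~Dolev, ``The Byzantine generals strike again,'' \emph{J. Algorithms},
vol.~3, no.~1, 1982.

\bibitem{ZY}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via
information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44,
no.~4, 1998.

\bibitem{Jaggi}
S.~Jaggi, M.~Langberg, S.~Katti, T.~Ho, D.~Katabi, M.~M\'edard, and
M.~Effros, ``Resilient network coding in the presence of Byzantine
adversaries,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{NL}
L.~Nutman and M.~Langberg, ``Adversarial models and resilient schemes
for network coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\end{thebibliography}
\end{document}
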